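\documentclass[reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\id}{id}

\newcommand{\msI}{\mathscr{I}}
\newcommand{\msU}{\mathscr{U}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\Hsp}{\mathcal{H}}
\newcommand{\Gsp}{\mathcal{G}}
\newcommand{\Ksp}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}

\title{Relatively invariant integrals on coideals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a unital right coideal $*$-subalgebra of a CQG Hopf $*$-algebra $A$. De Commer and Dzokou Talla determined the characters $g$ of $A$ for which the stabilizer coideal of $B$ carries a non-zero $g$-invariant functional, and showed that the normalized functional is positive when $g$ is. We give a short and elementary proof of their theorem. Existence follows from a symmetry under a twisted antipode. Positivity follows from the fact that each positive element of the stabilizer coideal is the Fourier transform of a positive definite element of $A$.
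\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be the Hopf $*$-algebra of regular functions on a compact quantum group \cite{DK94}, and let $B\subseteq A$ be a unital right coideal $*$-subalgebra. One thinks of $B$ as describing a homogeneous space with a base point. The stabilizer of this point is encoded by a quotient coalgebra $C$ of $A$, which has a Haar functional $\Phi_C$. Dually, it is encoded by a direct sum of matrix algebras $\mcI$, the \emph{stabilizer coideal}, on which $A$ acts from the right. A functional on $\mcI$ is called \emph{$g$-invariant} if it transforms under this action by the character $g$ of $A$.

De Commer and Dzokou Talla proved in \cite[Theorem 1.12]{DCDz21} that a non-zero $g$-invariant functional exists precisely when $\Phi_C = S(\Phi_C)g$, and precisely when $g$ extends a character of $B$ built from the modular automorphisms of $A$ and $B$. They also proved that the functional is unique once normalized, and positive if $g$ is positive. This theorem, recalled below as Theorem \ref{TheoMain}, is the basis for their construction of integrals on Drinfeld double coideals such as quantum $SL(2,\mathbb{R})$.

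The functional has to be given by $\Phi_C(a-)\mapsto g(a)$, so the difficulty is to see that this is \emph{well-defined} and \emph{positive}. In \cite{DCDz21}, the first point is settled by computing the kernel of $a\mapsto \Phi_C(a-)$ in terms of modular automorphisms. This uses a right-handed form of Takeuchi's equivalence for relative Hopf modules \cite{Tak79}, together with results of Chirvasitu \cite{Chi18}. For the second point, a complex one-parameter group of automorphisms of $\mcI$ is constructed and implemented by a positive element, after which the coproduct of $\Phi_C$ is determined in terms of matrix units.

Both computations can be dispensed with. The equation $\Phi_C = S(\Phi_C)g$ says that $\Phi_C$ is invariant under an anti-automorphism of $A$, and well-definedness then takes one line, see \eqref{EqOneLine}. For positivity, we observe that the elements $\Phi_C(a-)$ with $a$ positive definite form a cone which is stable under $y\mapsto xyx^*$, and which therefore exhausts the positive cone of $\mcI$. This observation does not involve $g$. Modular theory is only needed for the one condition whose formulation refers to it. We use nothing beyond basic coalgebra theory and the Peter--Weyl theory of $A$, and we prove the required facts on coideals along the way.

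Several ingredients are known. The map $a\mapsto \Phi_C(a-)$ is a version of the relative Fourier transform of \cite{Chi14,Chi18}. That its range is $\mcI$ is \cite[Lemma 1.6]{DCDz21}, and we keep the uniqueness argument of that paper; for finite-dimensional coideals, compare Kasprzak's work on $g$-cointegrals \cite[Section 4]{Kas18}. Our basic identity \eqref{EqStrong} is the familiar strong invariance of a Haar functional, which is used in \cite{Kas18,DCDz21} as well. Identities of this type are also the starting point of Van Daele's theory of separability idempotents \cite{VD13}, which contains analogous existence and positivity results. In particular, our use of a local unit in \eqref{EqOneLine} parallels \cite[Proposition 1.11]{VD13}.

The paper has two parts. The \emph{first section} fixes notation and introduces the objects which appear in the theorem. The \emph{second section} contains the statement, the description of the positive cone of $\mcI$, and the proof.

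\section{Coideals and their stabilizers}

\subsection{Conventions on CQG Hopf $*$-algebras}

The facts in this subsection are standard, see \cite[Chapter 1]{NT13}. Our normalizations are those of \cite{DCDz21}.

Fix a CQG Hopf $*$-algebra $A$, with coproduct $\Delta(a) = a_{(1)}\otimes a_{(2)}$, counit $\varepsilon$, antipode $S$ and faithful Haar state $\Phi_A$. The linear dual $\msU = \Lin(A,\C)$ is a $*$-algebra with unit $\varepsilon$ for
\[
(xy)(a) = x(a_{(1)})y(a_{(2)}),\qquad x^*(a) = \overline{x(S(a)^*)}.
\]
It has the anti-automorphism $S(x) = x\circ S$, and $S(-)^* = S^{-1}((-)^*)$ holds on both $A$ and $\msU$. A \emph{character} is a unital homomorphism $g: A\rightarrow \C$, not necessarily $*$-preserving. It is invertible in $\msU$, with $g^{-1} = S(g) = S^{-1}(g)$.

A finite-dimensional unitary right $A$-comodule gives a $*$-representation $(\Hsp_{\pi},\pi)$ of $\msU$, called \emph{admissible}. Its matrix coefficients $\pi(\xi,\eta)\in A$ are defined by $x(\pi(\xi,\eta)) = \langle \xi,x\eta\rangle$, where inner products are linear in the second variable. For $a = \pi(\xi,\eta)$ and $x\in \msU$ one has
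\begin{equation}\label{EqCoeff}
x(a_{(1)})a_{(2)} = \pi(x^*\xi,\eta),\qquad a_{(1)}x(a_{(2)}) = \pi(\xi,x\eta),\qquad a\,\pi'(v,w) = (\pi\otimes \pi')(\xi\otimes v,\eta\otimes w).
\end{equation}
With $(\Hsp_{\alpha},\pi_{\alpha})$ running through the irreducible admissible representations up to equivalence, matrix coefficients give identifications $A = \bigoplus_{\alpha}\overline{\Hsp}_{\alpha}\otimes \Hsp_{\alpha}$ and $\msU = \prod_{\alpha}\End(\Hsp_{\alpha})$. Positivity in $\msU$ is understood componentwise. We call the elements $\pi(\xi,\xi)$ \emph{positive definite}. They span $A$, by polarization. Taking direct sums of representations, one sees that they are closed under addition, and that each element of $A$ is a single matrix coefficient.

Finally, there is a positive invertible element $\delta_A\in \msU$ such that, for certain constants $d_{\alpha}>0$,
\begin{equation}\label{EqPW}
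\Phi_A(\pi_{\alpha}(\xi,\eta)\pi_{\alpha'}(\xi',\eta')^*) = \delta_{\alpha,\alpha'}\,d_{\alpha}^{-1}\langle \xi,\xi'\rangle\langle \eta',\delta_A^{-1/2}\eta\rangle.
\end{equation}
The modular automorphism $\sigma_A$ of $A$, which satisfies $\Phi_A(ac) = \Phi_A(c\sigma_A(a))$, and the squared antipode are given by
\begin{equation}\label{EqMod}
x\circ \sigma_A = \delta_A^{-1/2}x\delta_A^{-1/2},\qquad S^2(x) = \delta_A^{-1/2}x\delta_A^{1/2},\qquad x\in \msU.
\end{equation}

\subsection{The stabilizer coideal}

Fix a unital $*$-subalgebra $B\subseteq A$ with $\Delta(B)\subseteq B\otimes A$, and put $B_+ = B\cap \Ker(\varepsilon)$. The material of this subsection is essentially known \cite{MS99,Chi18,DCDz21}, but we include proofs.

As $\Delta(b)\in 1\otimes b + B_+\otimes A$ for $b\in B$, the space $C = A/AB_+$ is a quotient coalgebra of $A$. Its dual is the unital subalgebra
\[
\msI = \{x\in \msU\mid x(ab) = x(a)\varepsilon(b)\textrm{ for all }a\in A,\ b\in B\},
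\]
which is a right $A$-module for $x\lhd a = x(a-)$. For $x\in \msI$, $a\in A$ and $b\in B$ we have
\[
x(aS^{-1}(b)) = x(aS^{-1}(b_{(2)})b_{(1)}) = x(a)\varepsilon(b).
\]
Since $S(ab)^* = S(a)^*S^{-1}(b^*)$, this shows that $\msI$ is $*$-invariant. So each $\Hsp_{\alpha}$ is a semisimple $\msI$-module, that is, a semisimple right $C$-comodule. The same then holds for $A$ and its quotient $C$. Thus $C$ is cosemisimple, and we have an identification of $*$-algebras
\[
\msI = \prod_{\beta}\End(\Gsp_{\beta}),
\]
where the $\Gsp_{\beta}$ are the inequivalent irreducible $\msI$-representations occurring in the $\Hsp_{\alpha}$.

\begin{Def}
The \emph{stabilizer coideal} of $B$ is $\mcI = \bigoplus_{\beta}\End(\Gsp_{\beta})\subseteq \msI$. We write $z_{\beta}\in \mcI$ for the unit of the block $\End(\Gsp_{\beta})$, and $\Phi_C\in \mcI$ for the unit of the block belonging to the trivial representation $x\mapsto x(1)$.
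\end{Def}

So $\Phi_C$ is a self-adjoint projection, with
\begin{equation}\label{EqPhi}
\Phi_C(b) = \varepsilon(b),\qquad x\Phi_C = \Phi_Cx = x(1)\Phi_C,\qquad b\in B,\ x\in \msI.
\end{equation}
Self-adjointness means that $\overline{\Phi_C(a^*)} = \Phi_C(S^{-1}(a))$. Hence the linear maps
\[
E(a) = \Phi_C(a_{(1)})a_{(2)},\qquad F(a) = E(a^*)^*,\qquad a\in A,
\]
satisfy
\begin{equation}\label{EqEF}
x\circ E = \Phi_Cx,\qquad x\circ F = S^{-1}(\Phi_C)x,\qquad x\in \msU.
\end{equation}

The next two lemmas are needed only for condition (2) of Theorem \ref{TheoMain}. In their proofs we use that, by faithfulness of $\Phi_A$, the bilinear form $(b,c)\mapsto \Phi_A(bc)$ on $B$ is non-degenerate.

\begin{Lem}\label{LemE}
We have $E(A) = B$, and $\Phi_A(E(a)b) = \Phi_A(ab)$ for all $a\in A$ and $b\in B$.
\end{Lem}

\begin{proof}
By the second formula in \eqref{EqCoeff}, the right coideal $B$ has the form $\bigoplus_{\alpha}\overline{\Ksp}_{\alpha}\otimes \Hsp_{\alpha}$ for subspaces $\Ksp_{\alpha}\subseteq \Hsp_{\alpha}$. Let $p\in \msU$ be the family of orthogonal projections onto the $\Ksp_{\alpha}$, and put $E'(a) = p(a_{(1)})a_{(2)}$. Then $E'(\pi_{\alpha}(\xi,\eta)) = \pi_{\alpha}(p\xi,\eta)$. By \eqref{EqPW} and $B^*=B$, the map $E'$ has the two stated properties. It remains to see that $p = \Phi_C$.

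For $a\in A$ and $b,c\in B$ we have $\Phi_A(E'(ab)c) = \Phi_A(abc) = \Phi_A(E'(a)bc)$, so $E'(ab) = E'(a)b$. Hence $p = \varepsilon\circ E'$ lies in $\msI$. As $p(1)=1$, we get from \eqref{EqPhi} that $\Phi_C = p\Phi_C = \Phi_C\circ E' = \varepsilon\circ E' = p$.
\end{proof}

\begin{Lem}\label{LemSigma}
There is a unique linear bijection $\sigma_B: B\rightarrow B$ with $\Phi_A(bc) = \Phi_A(c\sigma_B(b))$ for all $b,c\in B$. On all of $A$ one has
\begin{equation}\label{EqIntertwine}
\sigma_B\circ E = F\circ \sigma_A.
\end{equation}
\end{Lem}

\begin{proof}
Taking adjoints in Lemma \ref{LemE} gives $F(A) = B$ and $\Phi_A(cF(a)) = \Phi_A(ca)$ for $a\in A$, $c\in B$. Hence
\[
\Phi_A(E(a)c) = \Phi_A(ac) = \Phi_A(c\sigma_A(a)) = \Phi_A(cF(\sigma_A(a))).
\]
Taking $a\in B$, we see that the restriction $\sigma_B$ of $F\circ \sigma_A$ to $B$ satisfies the required identity. Uniqueness, injectivity and \eqref{EqIntertwine} follow by non-degeneracy. As $\sigma_B$ preserves the finite-dimensional spaces $\overline{\Ksp}_{\alpha}\otimes \Hsp_{\alpha}$, it is bijective.
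\end{proof}

The map $\sigma_B$ is the \emph{modular automorphism} of $B$, cf.\ \cite[Proposition 2.10]{BDRV06} and \cite[Lemma 1.4]{DCDz21}.

\section{Relatively invariant integrals}

\subsection{The existence criterion}

\begin{Def}
Let $g$ be a character of $A$. A linear functional $\psi$ on $\mcI$ is \emph{$g$-invariant} if
\[
\psi(x\lhd a) = g(a)\psi(x),\qquad x\in \mcI,\ a\in A.
\]
It is a \emph{$g$-invariant integral} if in addition $\psi(\Phi_C) = 1$ and $\psi(x^*x)\geq 0$ for all $x\in \mcI$.
\end{Def}

That $\mcI\lhd A\subseteq \mcI$ will be seen in Proposition \ref{PropCone}. Our aim is to prove the following.

\begin{Theorem}[{\cite[Theorem 1.12]{DCDz21}}]\label{TheoMain}
For a character $g$ of $A$, the following conditions are equivalent.
\begin{enumerate}
\item The stabilizer coideal $\mcI$ has a non-zero $g$-invariant functional.
\item One has $g(b) = \varepsilon(\sigma_A(\sigma_B^{-1}(b)))$ for all $b\in B$.
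\item One has $\Phi_C = S(\Phi_C)g$, that is, $\Phi_C$ is \emph{$g$-balanced}.
\end{enumerate}
If they hold, the $g$-invariant functionals are the scalar multiples of the functional $\psi_{\mcI}$ determined by
\[
\psi_{\mcI}(\Phi_C(a-)) = g(a),\qquad a\in A.
\]
If $g$ is in addition positive as an element of $\msU$, then $\psi_{\mcI}$ is a $g$-invariant integral.
\end{Theorem}

\subsection{The positive cone of the stabilizer coideal}

Consider the Fourier transform
\[
T: A\rightarrow \msI,\qquad T(a) = \Phi_C\lhd a = \Phi_C(a-).
\]
Clearly $T(a)\lhd c = T(ac)$. We also have the strong invariance property
\begin{equation}\label{EqStrong}
xT(a) = x(S(a_{(1)}))\,T(a_{(2)}),\qquad x\in \msI,\ a\in A.
\end{equation}
Indeed, by \eqref{EqPhi} the value of the left hand side at $c\in A$ is
\[
x(c_{(1)})\Phi_C(ac_{(2)}) = \big((x\lhd S(a_{(1)}))\Phi_C\big)(a_{(2)}c) = x(S(a_{(1)}))\Phi_C(a_{(2)}c).
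\]

\begin{Prop}\label{PropCone}
The map $T$ sends the set of positive definite elements of $A$ onto the set of positive elements of $\mcI$. In particular $T(A) = \mcI$, and $\mcI$ is an $A$-submodule of $\msI$.
\end{Prop}

\begin{proof}
Write $[\xi,\eta] = T(\pi(\xi,\eta))$, and let $P$ be the set of all $[\xi,\xi]$, with $\pi$ admissible and $\xi\in \Hsp_{\pi}$. It is closed under addition and spans $T(A)$. For $v,w$ in an admissible representation, \eqref{EqCoeff} gives
\[
\langle v,[\xi,\eta]w\rangle = \langle \xi\otimes v,\Phi_C(\eta\otimes w)\rangle.
\]
As $\Phi_C$ is a self-adjoint projection, we find $[\xi,\xi]\geq 0$ and $[\xi,\eta]^* = [\eta,\xi]$. Now \eqref{EqStrong} reads $x[\xi,\eta] = [S(x)^*\xi,\eta]$, and combining this with its adjoint we obtain
\begin{equation}\label{EqConj}
x[\xi,\eta]y^* = [S(x)^*\xi,S(y)^*\eta],\qquad x,y\in \msI.
\end{equation}
Hence $xPx^*\subseteq P$ for all $x\in \msI$. Also, the $S(z_{\beta})^*$ are mutually orthogonal idempotents, so only finitely many of them are non-zero on a given $\Hsp_{\pi}$. Thus $z_{\beta}[\xi,\xi] = 0$ for all but finitely many $\beta$, and $P\subseteq \mcI$.

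Fix $\beta$. We have $z_{\beta}T(A)\neq 0$, because for all $c\in A$
\[
z_{\beta}(c) = z_{\beta}(c_{(1)})\Phi_C(S^{-1}(c_{(3)})c_{(2)}) = \big(z_{\beta}T(S^{-1}(c_{(2)}))\big)(c_{(1)}).
\]
So there are $y\in P$ and $v\in \Gsp_{\beta}$ with $\langle v,yv\rangle = 1$. For any $w\in \Gsp_{\beta}$, the operator $x = wv^*\in \End(\Gsp_{\beta})$ then gives $ww^* = xyx^*\in P$. Each positive element of $\mcI$ is a finite sum of such operators $ww^*$, and so lies in $P$.
\end{proof}

\subsection{Proof of Theorem \ref{TheoMain}}

\begin{proof}[Uniqueness and positivity]
A $g$-invariant functional $\psi$ satisfies $\psi(T(a)) = g(a)\psi(\Phi_C)$. As $T(A) = \mcI$, it is determined by $\psi(\Phi_C)$. If it is non-zero, it can thus be rescaled to a functional $\psi_{\mcI}$ with $\psi_{\mcI}\circ T = g$, and then $\psi_{\mcI}(\Phi_C) = 1$.

For $x\in \mcI$, Proposition \ref{PropCone} lets us write $x^*x = T(\pi(\xi,\xi))$. Hence $\psi_{\mcI}(x^*x) = \langle \xi,g\xi\rangle$, which is non-negative when $g$ is positive.
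\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(3)$]
By \eqref{EqPhi} and \eqref{EqStrong},
\[
\Phi_C(a)\Phi_C = \Phi_CT(a) = \Phi_C(S(a_{(1)}))\,T(a_{(2)}),\qquad a\in A.
\]
Applying $\psi_{\mcI}$ gives $\Phi_C(a) = \Phi_C(S(a_{(1)}))g(a_{(2)})$, which is (3).
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
Consider the twisted antipode
\[
S_g: A\rightarrow A,\qquad S_g(a) = S(a_{(1)})g(a_{(2)}).
\]
It is the composite of $S$ with the algebra automorphism $(\id\otimes g)\Delta$, and so is an anti-automorphism. We have $x\circ S_g = S(x)g$ for $x\in \msU$. In particular $\varepsilon\circ S_g = g$, and (3) says that $\Phi_C\circ S_g = \Phi_C$.

Let $a\in A$, and write $S_g(a)$ as a matrix coefficient of some $\pi$. A suitable finite sum $e\in \mcI$ of the $z_{\beta}$ acts as the identity on $\Hsp_{\pi}$, and hence agrees with $\varepsilon$ on $S_g(a)$. By Proposition \ref{PropCone}, we have $e = T(S_g(c))$ for some $c\in A$. Then
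\begin{equation}\label{EqOneLine}
g(a) = e(S_g(a)) = \Phi_C(S_g(c)S_g(a)) = \Phi_C(S_g(ac)) = \Phi_C(ac) = T(a)(c).
\end{equation}
So $T(a) = 0$ implies $g(a) = 0$, and $\psi_{\mcI}(T(a)) = g(a)$ defines a non-zero functional on $\mcI$. It is $g$-invariant, since $T$ is a right $A$-module map and $g$ is multiplicative.
\end{proof}

\begin{proof}[Proof of $(2)\Leftrightarrow(3)$]
As $\sigma_B\circ E$ maps $A$ onto $B$, condition (2) is equivalent to $g\circ \sigma_B\circ E = \varepsilon\circ \sigma_A\circ E$. By \eqref{EqMod}, we have $x\circ \sigma_A = S^2(x)\delta_A^{-1}$ for all $x\in \msU$. Using \eqref{EqIntertwine}, \eqref{EqEF} and $S^2(g) = g$, we find
\[
g\circ \sigma_B\circ E = (S^{-1}(\Phi_C)g)\circ \sigma_A = S(\Phi_C)g\,\delta_A^{-1},\qquad \varepsilon\circ \sigma_A\circ E = \Phi_C\,\delta_A^{-1}.
\]
These are equal if and only if (3) holds. This completes the proof of Theorem \ref{TheoMain}.
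\end{proof}

The argument in \cite{DCDz21} also produces the modular automorphism of $\psi_{\mcI}$, which is used there for the Drinfeld double. We did not need it, but it is easily recovered.

\begin{Cor}
Under the conditions of Theorem \ref{TheoMain}, the map $\kappa(x) = g^{-1}S^2(x)g$ is an automorphism of $\mcI$, and
\[
\psi_{\mcI}(xy) = \psi_{\mcI}(y\kappa(x)),\qquad x,y\in \mcI.
\]
In particular, $\psi_{\mcI}$ is a trace if $g = \delta_A^{-1/2}$.
\end{Cor}

\begin{proof}
The automorphism $\kappa$ of $\msU$ is given by $x\mapsto x\circ S_g^2$. As $S_g^2$ is an automorphism of $A$ preserving $\Phi_C$, we get $\kappa(T(a)) = T(S_g^{-2}(a))$, so $\kappa(\mcI) = \mcI$. Write $y = [\xi,\eta]$. Then \eqref{EqConj} gives
\[
\psi_{\mcI}(xy) = \langle \xi,S(x)g\eta\rangle = \langle \xi,gS^{-1}(\kappa(x))\eta\rangle = \psi_{\mcI}(y\kappa(x)).
\]
For $g = \delta_A^{-1/2}$ we have $\kappa = \id$ by \eqref{EqMod}.
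\end{proof}

\end{document}
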